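\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title{Overlapping Observers in the $p=\rho$ Universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a quantum model of the flat $p=\rho$ FRW universe, in every
dimension $d\geq4$, in which all comoving observers draw their variables from
one set of pixels. The overlap of two causal diamonds consists of the pixels
they have in common. For large diamonds of equal age, the number of these
pixels reproduces the geometric overlap area at every separation and in every
direction. This removes the factor of $d-2$ by which the model of Banks,
Fischler and Mannelli missed the geometry. For any choice of single-observer
Hamiltonians, observers in pure states assign exactly the same density matrix
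to each overlap. We also prove that common pixels cannot reproduce the overlap
areas when $d=3$, or when diamonds of unequal ages are included.
\end{abstract}

\section{Introduction}

In 2004 Banks, Fischler and Mannelli (BFM) \cite{bfm} turned the dense black
hole fluid of holographic cosmology \cite{holo} into a quantum model.
Following the covariant entropy bound \cite{fsb}, they gave each observer a
growing collection of pixels, and they evolved it with random Hamiltonians.
Observers were placed on a lattice. Two of them, $s$ steps apart and with $N$
pixels each, shared their first $N-s$ pixels. The model has the scaling laws
of the flat $p=\rho$ universe, but its one numerical test, the area of an
overlap, failed by a factor of $d-2$. BFM expected the cure to involve overlap
rules that depend on direction.

Later work changed the counting. In the four dimensional model of
\cite{takeaway}, a diamond has $t(t+1)$ pixels and an overlap has
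$(t-s)(t-s+1)$. This is the right power, but $s$ is still a number of lattice
steps. The consistency condition has since become the Quantum Principle of
Relativity, which requires two observers to find the same entanglement
spectrum on their overlap. Implementing it is described in \cite{bundles} as
the main open problem of the subject. The most recent treatments
\cite{abf1,abf2} satisfy it for the $p=\rho$ universe by assigning to an
overlap the density matrix, up to a unitary, of an earlier diamond of the same
size. The areas are then correct by definition, one pair at a time. This
prescription does not say which variables are shared, so it leaves open
whether the overlaps of three or more observers fit together.

We show that they can be made to fit if $d\geq4$. Every diamond will be a
subset of a single set of pixels, and every overlap will be an intersection of
subsets. The overlaps depend on direction, as BFM anticipated, and their sizes
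give the geometric area as a function of Euclidean comoving distance. The
density matrices on an overlap are equal as operators, even though each
observer is in an entangled pure state. We also prove a converse: with our
overlaps, all consistent pure states are homogeneous and have a large
permutation symmetry, up to local changes of basis.

Several ingredients are borrowed. The overlap area turns out to be a truncated
power $(1-r)_+^\nu$, where $(\cdot)_+$ denotes the positive part. For
$\nu\geq(n+1)/2$ this function is positive definite on $\mathbb R^n$
\cite{askey} and is a mixture of intersection volumes of balls
\cite{gneiting}. We need a mixture that is also monotone in time, and we
derive one explicitly. Poisson sprinkling as a way of preserving symmetry is
familiar from causal sets \cite{blms}. Our rule for selecting pixels is a
variant of the higher order Voronoi construction \cite{sh}. We encode
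distinguishable systems as identical particles in distinct boxes, a device
used for marginal problems in \cite{nrep}. Finally, \cite{abf1} sketches a
related idea for a gas of black holes: each geodesic meets the same blocks of
variables in its own order, and the Hamiltonian is insensitive to the order.

Section 2 gives the consistency conditions and the main theorem. Section 3
contains the construction and the converse. In Section 4 we treat other
equations of state and prove the two obstructions, and in Section 5 we discuss
what remains open. The geometric calculations are in the Appendix.

\section{Local framework}

\subsection{The Hilbert space of an observer}

Put $m=d-2$, set $G_N=1$, and let $\Omega_m$ be the area of the unit
$m$-sphere. The metric is
\begin{equation}
ds^2=a^2(\eta)(-d\eta^2+dx^2),\qquad a\propto\eta^q,\qquad x\in\mathbb R^{d-1},
\end{equation}
with $q=1/m$ for $p=\rho$. The comoving observer $x$ has diamonds with tips
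$(0,x)$ and $(\eta,x)$. The area of a diamond is the largest area of a cross
section of its boundary. Appendix A.1 shows that the largest diamond contained
in those of two observers at comoving distance $r$ has area
\begin{equation}
A(\eta,r)=A(\eta,0)\,(1-r/\eta)_+^{\,m}. \label{area}
\end{equation}
Let $\mathcal K$ be the Hilbert space of a pixel, with
$\kappa=\dim\mathcal K\geq2$ and $L=\ln\kappa$. We choose the comoving unit of
length so that
\begin{equation}
\frac{A(\eta,r)}{4L}=\eta\,(\eta-r)_+^{\,m}. \label{target}
\end{equation}
The area then corresponds to $N$ pixels at the time $\eta_N=N^{1/(d-1)}$.

A \emph{single-observer theory} consists of a sequence of pixels in a product
initial state, pure or mixed, and a sequence of Hermitian operators $H_N$
acting on the first $N$ pixels. The $N$th time step is $e^{-iH_N}$. We use the
form of the pixel algebra in which different pixels commute, so all tensor
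products are ordinary ones. The random Hamiltonians of BFM, with a pure
initial state, are the example of interest.

\subsection{The overlap conditions}

The lattice rules have two defects, apart from the factor of $d-2$.

First, the number of steps is not a Euclidean distance on any scale. Opposite
corners of a lattice square have both remaining corners as midpoints, while
Euclidean midpoints are unique. No change of coordinates repairs this.

Second, an overlap is meant to hold all the information accessible to both
observers. Suppose that the factor which $y$ shares with another observer
depends only on their distance. Let $x,y,z$ be equally spaced on a line. Then
$y$ shares the same factor with $x$ and with $z$, so this factor is accessible
to both $x$ and $z$. The overlap at distance $2r$ is therefore at least as
large as that at distance $r$, contrary to (\ref{area}). The shared factor has
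to depend on direction.

We accordingly impose the following conditions.
\begin{enumerate}
\item[(I)] \emph{Nesting.} Observer $x$ has finite sets of pixels
$P_1(x)\subseteq P_2(x)\subseteq\cdots$, and
$\mathcal H_N(x)=\bigotimes_{P_N(x)}\mathcal K$. Its $N$th time step is a
unitary on $\mathcal H_N(x)$, extended by the identity to later pixels.
\item[(II)] \emph{Sharing.} All the $P_N(x)$ are subsets of one set, and the
overlap is $\mathcal O_N(x,y)=\bigotimes_{P_N(x)\cap P_N(y)}\mathcal K$.
\item[(III)] \emph{Area.} $\ln\dim\mathcal O_N(x,y)=\frac14A(\eta_N,|x-y|)+o(N)$,
including the case $x=y$.
\item[(IV)] \emph{Agreement.} After every step, the states of $x$ and $y$ have
the same reduced density matrix on $\mathcal O_N(x,y)$.
\end{enumerate}
Condition (I) gives the causal factorization of time evolution required by
BFM. Condition (II) makes the identifications consistent for any number of
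observers, and (IV) implies equality of entanglement spectra. As in
\cite{takeaway}, we allow many pixels to enter in one step. We also drop the
rule that lattice neighbors differ by one pixel, since by (\ref{target}) the
difference at fixed comoving distance must grow with time.

\begin{theorem}\label{main}
Let $d\geq4$. There is a random family of sets $P_N(x)$ obeying (I) and (II),
whose distribution is invariant under all Euclidean motions of comoving space,
with the following properties.

(a) There are constants $C$ and $N_0$, depending only on $d$ and $\kappa$,
such that for any $x,y$ and $N\geq N_0$,
\begin{equation}
\Big|\ln\dim\mathcal O_N(x,y)-\tfrac14A(\eta_N,|x-y|)\Big|
\leq C\,N^{\frac{d-2}{d-1}}\ln N \label{error}
\end{equation}
with probability at least $1-6e^{-(\ln N)^2/4}$.

(b) Every single-observer theory extends to states and time steps for all
observers which obey (I) and (IV) exactly. Each observer's state is an
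isometric image of the single-observer state, and is pure if that state is
pure. The isometry intertwines $H_N$ with the observer's Hamiltonian.
\end{theorem}

The sets are defined with probability one for any given $x$, and hence for any
given countable family of observers. The failure probability in (a) falls
faster than any power of $N$. By the Borel--Cantelli lemma, (\ref{error})
almost surely holds, for all large $N$, simultaneously for all pairs of points
of a fixed lattice within distance $N$ of the origin.

\section{Quantum cosmology with shared pixels}

\subsection{The random cell ansatz}

In (\ref{target}) the factor $(\eta-r)^m$ is a comoving area, and the factor
$\eta$ comes from $a^m$. We represent them separately. Pixels are grouped into
\emph{cells}. The number of shared cells will give the first factor, and the
number of pixels per cell will give the second.

The cells are the points $\omega=(z,u)$ of a Poisson process of unit intensity
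on $\mathbb R^{d-1}\times(0,\infty)$. With $\alpha=(d-4)/2$ and
$c=2^{m+1}m/\Omega_m$, define
\begin{equation}
W(\eta,D)=\frac cD\left(\frac{\eta^2}{D^2}-1\right)^{\alpha}
\quad\text{for }D<\eta,\qquad W(\eta,D)=0\quad\text{for }D\geq\eta. \label{W}
\end{equation}
We say that a cell reaches $x$ before time $\eta$ if it lies in the region
\begin{equation}
\mathcal C(\eta,x)=\{(z,u):\ u<W(\eta,2|x-z|)\}.
\end{equation}
Since $\alpha\geq0$, the function $W$ is nondecreasing in $\eta$ and
nonincreasing in $D$. Thus the regions grow with time, and the observers
reached by a given cell form an open ball around $z$. With $D=2|x-z|$, the
arrival time is
\begin{equation}
T_x(\omega)=D\sqrt{1+(uD/c)^{1/\alpha}}\qquad(d>4). \label{arrival}
\end{equation}
For $d=4$ it equals $D$ if $uD<c$, and is infinite otherwise.

The choice (\ref{W}) is explained by an exact identity, proved in Appendix A.2.

\begin{lemma}\label{integral}
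The Lebesgue measure of $\mathcal C(\eta,x)\cap\mathcal C(\eta,y)$ is
$(\eta-|x-y|)_+^{\,m}$.
\end{lemma}

Taking $x=y$, we see that the finite values of $T_x(\omega)^m$ form a Poisson
process of unit rate. Almost surely they are distinct and can be listed in
increasing order. Let $B_M(x)$ be the set of the first $M$ cells to reach $x$.
At step $N$ put
\begin{equation}
M=\lceil\eta_N^m\rceil,\qquad h=\lceil\eta_N\rceil,\qquad
\ell=\lceil3\log_\kappa M\rceil .
\end{equation}
Every cell carries a sequence of \emph{data pixels} and a sequence of
\emph{label pixels}. We define $P_N(x)$ to consist of the first $h$ data
pixels and the first $\ell$ label pixels of each cell in $B_M(x)$.

The integers $M,h,\ell$ never decrease with $N$, so these sets are nested.
Condition (II) holds by construction. At a given step, every observer has
exactly the same number of cells, a fact we will need for the dynamics.

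\subsection{Homogeneity, isotropy and the area of overlaps}

The Poisson process and the rule for arrival times are invariant under
Euclidean motions, which proves the invariance claimed in Theorem \ref{main}.

To prove (a), write $\eta=\eta_N$, $r=|x-y|$ and $k=|B_M(x)\cap B_M(y)|$. Let
$X$, $Y$ and $Z$ count the cells in $\mathcal C(\eta,x)$, in
$\mathcal C(\eta,y)$ and in their intersection. By Lemma \ref{integral} these
are Poisson variables with means $\eta^m$, $\eta^m$ and $(\eta-r)_+^m$. The
set $B_M(x)$ and the set of cells in $\mathcal C(\eta,x)$ are initial segments
of the same list, so they differ by $|X-M|$ elements. The same is true for
$y$. Hence
\begin{equation}
|k-Z|\leq|X-M|+|Y-M| .
\end{equation}
A Poisson variable of mean $\mu$ deviates from its mean by $t$ or more with
probability at most $2\exp[-t^2/(2\mu+2t)]$. Take $t=\sqrt M\ln N$. Our three
means are at most $M$, and so is $t$ when $N$ is large. With probability at
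least $1-6e^{-(\ln N)^2/4}$ we therefore have
\begin{equation}
\big|k-(\eta-r)_+^m\big|\leq3\sqrt M\ln N+2 .
\end{equation}
Since $h+\ell=\eta+O(\ln N)$, the number of shared pixels is
\begin{equation}
k(h+\ell)=\eta(\eta-r)_+^m+O\big(\eta^{1+m/2}\ln N\big)+O\big(\eta^m\ln N\big),
\label{count}
\end{equation}
uniformly in $r$. For $m\geq2$ both errors are $O(\eta^m\ln N)$. Comparison
with (\ref{target}) proves (a).

We can now repeat the test that failed in \cite{bfm}. To leading order the
number of shared pixels is $N(1-r/\eta)^{d-2}$. Its initial slope corresponds
to one pixel per proper distance
\begin{equation}
\Delta=\frac{a(\eta/2)\,\eta}{(d-2)N},
\end{equation}
measured at the time of maximal area. This is the first of the two step
lengths computed by BFM. The second was obtained by equating the diameter of
the screen to the distance at which the overlap vanishes, which for their rule
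was $N$ steps. Our overlap vanishes after $(d-2)N$ steps. The resulting
diameter is $(d-2)N\Delta=a(\eta/2)\,\eta$, which is the geometric value, so
the two step lengths agree.

\subsection{Time evolution}

We turn to (b). The difficulty is that two observers receive their common
cells in different orders. We remove it by making the state independent of the
order.

Arrange the pixels of the single-observer theory in a growing array, which at
step $N$ has $M$ columns of height $h$. Positions are numbered in the order in
which they appear, with ties broken in any fixed way. Since $Mh\geq N$, the
array contains the $N$ pixels on which $H_N$ acts. The others are still in
their initial states. Let $\varrho_N$ be the state of the array after step $N$.

The Hilbert space of a cell is
$\mathcal K^{\otimes\ell}\otimes\mathcal K^{\otimes h}$. Number a basis of the
first factor by labels $1,\dots,\kappa^\ell$. Define a linear map $E_N(x)$
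from the array to $\mathcal H_N(x)$ by
\begin{equation}
E_N(x)\,\phi_1\otimes\cdots\otimes\phi_M=\frac1{\sqrt{M!}}\sum_\pi\
\bigotimes_{\omega\in B_M(x)}\big(|\pi(\omega)\rangle\otimes\phi_{\pi(\omega)}\big).
\label{encode}
\end{equation}
Here $\phi_j$ is a state of column $j$, and $\pi$ runs over the bijections
$B_M(x)\to\{1,\dots,M\}$. Different bijections give orthogonal label states,
so $E_N(x)$ is an isometry.

The Hamiltonian $\hat H_N(x)$ is diagonal in the labels. If two cells have the
same label, it vanishes. Otherwise it acts on the data pixels as $H_N$, with
the cell of $j$th smallest label playing the part of column $j$. From
(\ref{encode}),
\begin{equation}
\hat H_N(x)E_N(x)=E_N(x)H_N . \label{intertwine}
\end{equation}

Next we admit new pixels. A new label pixel enters in a fixed pure state. Data
pixel $i$ of the $j$th cell to reach $x$ enters in the initial state of
position $i$ of column $j$. Write $|0\rangle$ for the state of the label
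pixels admitted at step $N$, and let $\Xi$ be an arbitrary state of the data
pixels admitted. The maps
\[
\Phi\otimes\Xi\mapsto E_{N-1}(x)\Phi\otimes\Xi\otimes|0\rangle,\qquad
\Phi\otimes\Xi\mapsto E_N(x)(\Phi\otimes\Xi)
\]
are isometries between the same finite dimensional spaces. There is therefore
a unitary $R_N(x)$ on $\mathcal H_N(x)$ which takes the first to the second.
It depends neither on the Hamiltonians nor on the state, and we take it to be
the identity if no pixel enters. The time step is
\begin{equation}
U_N(x)=e^{-i\hat H_N(x)}R_N(x).
\end{equation}
At $N=1$ there is one pixel, and $E_1$ and $R_1$ are the identity. By
(\ref{intertwine}) and induction, the state of $x$ after step $N$ is
$E_N(x)\varrho_NE_N(x)^\dagger$.

It remains to check (IV). The sets $B_M(x)$ and $B_M(y)$ have the same size,
so there is a bijection between them which fixes every common cell. It induces
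a unitary $1\otimes V:\mathcal H_N(x)\to\mathcal H_N(y)$, where $1$ is the
identity on $\mathcal O_N(x,y)$. Neither $E_N$ nor $\hat H_N$ refers to an
ordering of the cells. Hence
\begin{equation}
E_N(y)=(1\otimes V)E_N(x),\qquad
\hat H_N(y)=(1\otimes V)\hat H_N(x)(1\otimes V)^\dagger .
\end{equation}
The operator $V$ drops out when we trace over the unshared cells, so the
reduced density matrices are equal. This completes the proof of
Theorem \ref{main}. \qed

\medskip
The last step works for any density matrix $\varrho_N$, and it also shows that
the partial traces of the two Hamiltonians agree on the overlap. We make no
such claim for $R_N$, which refers to the cell that has just arrived.

The thermodynamics of the single-observer theory is preserved. Label
configurations with a repetition make up a fraction at most
$\binom M2/M^3<1/(2M)$ of $\mathcal H_N(x)$. On the rest, $\hat H_N(x)$ is a
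direct sum of copies of $H_N$. The two normalized spectral densities thus
differ by less than $1/(2M)$ in total variation. The arguments of BFM for
$\sigma\sim\sqrt\rho$ and $\rho\sim t^{-2}$, which use this density and the
size of the horizon, apply as before.

We can also compute the entropy of an overlap of $k$ cells. The set $J$ of
labels in the overlap is determined by the labels outside it, so tracing
removes all interference between different $J$. For fixed $J$, the sum
(\ref{encode}) factorizes into an isometry on the columns in $J$ and an
isometry on the others. The overlap state is therefore unitarily equivalent,
on its support, to $\binom Mk^{-1}\bigoplus_{|J|=k}\varrho_J$, where
$\varrho_J$ is the state of the columns in $J$. Its entropy is
\begin{equation}
S=\ln\binom Mk+\binom Mk^{-1}\sum_{|J|=k}S(\varrho_J). \label{entropy}
\end{equation}
For the maximally uncertain $\varrho_N$ this is $khL+O(M)$. It equals
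$\frac14A(\eta_N,r)$ to the accuracy of (\ref{error}), so the area is
reproduced by the entropy of the overlap as well as by its dimension.

\subsection{Uniqueness of the symmetric form}

BFM suspected, but did not prove, that their overlap conditions force all
observers to be copies of one another. For our overlaps there is a precise
statement of this kind about states. It shows that the permutation symmetry of
(\ref{encode}) cannot be avoided.

\begin{theorem}\label{rigid}
Almost surely the following holds for every $N$. Let
$\psi(x)\in\mathcal H_N(x)$, for $x\in\mathbb Q^{d-1}$, be any pure states
obeying (IV). Then for any $x,y$ and any bijection $\beta:B_M(x)\to B_M(y)$,
the state $\psi(y)$ is obtained from $\psi(x)$ by moving the content of each
cell $\omega$ to $\beta(\omega)$ and applying one unitary to each cell.
\end{theorem}

\begin{proof}
Suppose first that $B_M(y)$ is obtained from $B_M(x)$ by replacing one cell
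$\omega$ with $\omega'$. The two states purify the same density matrix on the
other $M-1$ cells. By uniqueness of purification \cite{hjw}, they differ by a
unitary map from cell $\omega$ to cell $\omega'$. Call this a move. Appendix
A.3 shows that, almost surely, any two rational observers are joined by a
finite chain of moves. This proves the statement for some bijection $\beta$.
It suffices now to find one observer at which closed chains of moves produce
every permutation.

Choose distinct rational unit vectors $e_0,\dots,e_M$ and put $x_i=-e_i$. Let
$Q_i$ be the set of $(z,u)$ with $|z-e_i|<\delta$ and $u<\delta$. As
$\delta\to0$, the arrival time at $x_i$ of a cell in $Q_j$ tends uniformly to
$2|e_i+e_j|$. This limit is $4$ for $j=i$ and is smaller otherwise. Fix
$\delta$ so small that the $Q_j$ are disjoint, all these times are below $5$,
and cells of $Q_i$ reach $x_i$ later than those of the other $Q_j$.

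With positive probability each $Q_j$ contains exactly one cell $\omega_j$, and
$\bigcup_i\mathcal C(5,x_i)$, which has finite measure, contains no others.
The translates of this event by multiples of $(10,0,\dots,0)$ involve disjoint
regions and are independent. Almost surely one of them occurs. For the
corresponding observers,
\[
B_M(x_i)=\{\omega_0,\dots,\omega_M\}\setminus\{\omega_i\},\qquad i=0,\dots,M .
\]
Consider the chain $x_0\to x_i\to x_j\to x_0$, with $0,i,j$ distinct. Its
three moves are $\omega_i\to\omega_0$, $\omega_j\to\omega_i$ and
$\omega_0\to\omega_j$. Together they exchange the contents of $\omega_i$ and
$\omega_j$. Such transpositions generate all permutations of $B_M(x_0)$.
\end{proof}

In particular, the entanglement spectrum of a set of cells depends only on how
many cells it contains. In \cite{abf2} a similar property, that density
matrices depend only on area, is obtained by postulating a discrete version of
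invariance under area preserving maps of the screen. Here it follows from
purity and the overlap conditions.

\section{More general space-times}

\subsection{Other equations of state}

Theorem \ref{main} extends, with error $o(N)$ in (\ref{error}), to
$a\propto\eta^q$ whenever $d\geq4$ and $0<q\leq1$. This includes radiation,
for which $q=2/(d-2)$. For $d=4$ it extends to every $q>0$, which covers all
decelerating power laws.

For $q\leq1$, equation (\ref{area}) still holds. We define $\eta_N$ by
$N=\eta_N^{m(1+q)}$ and take $h=\lceil\eta_N^{mq}\rceil$, leaving the rest of
the construction unchanged. The errors in (\ref{count}) become
$O(\eta^{mq+m/2}\ln N)$ and $O(\eta^m\ln N)$, both of which are $o(N)$.

For $d=4$ and $q>1$, Appendix A.1 gives $A(\eta,r)=A(\eta,0)\varphi(r/\eta)$.
The function $\varphi$ is continuously differentiable and vanishes on
$[1,\infty)$, and its piecewise defined second derivative is nonnegative and
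nonincreasing. Replace (\ref{W}) by
\begin{equation}
W(\eta,D)=\frac{2}{\pi D}\,\varphi''(D/\eta).
\end{equation}
This has both of the required monotonicity properties. By (\ref{radial}), the
measure of the intersection is $\eta^2\varphi(r/\eta)$. Sections 3.2 and 3.3
then apply, with $\eta_N$ and $h$ as in the previous paragraph.

\subsection{Two obstructions}

We return to $p=\rho$. Theorem \ref{main} assumes $d\geq4$ and, like the model
of BFM, compares diamonds of equal age. The Quantum Principle of Relativity is
stated for arbitrary pairs of diamonds \cite{bundles}. Under condition (II),
neither restriction can be removed.

Given comoving diamonds with future tips $(\eta_i,x_i)$ and past tips on the
Big Bang, let $A_{ij}$ be the largest area of a diamond contained in both the
$i$th and the $j$th. Dilating all coordinates by $\Lambda$ multiplies $A_{ij}$
by $\Lambda^{d-1}$.

\begin{theorem}\label{nogo}
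For every $d\geq3$ there is a finite family of such diamonds for which no
finite sets $P_i(\Lambda)$ satisfy
\[
L\,|P_i(\Lambda)\cap P_j(\Lambda)|=\tfrac14\Lambda^{d-1}A_{ij}+o(\Lambda^{d-1})
\]
for all $i,j$ as $\Lambda\to\infty$. For $d=3$ the diamonds can be taken to
have equal ages.
\end{theorem}

\begin{proof}
The matrix $|P_i\cap P_j|$ is the Gram matrix of the indicator functions of
the sets. If the sets exist, $A_{ij}$ is a limit of positive semidefinite
matrices. We need only find a family for which it is not positive semidefinite.

For $d=3$ we use an example familiar in geostatistics \cite{cd}. Place
observers of age $\eta$ on an $8\times8$ square grid of spacing $\eta/\sqrt2$,
and give them alternating signs $c_i=\pm1$. By (\ref{area}), only the $112$
nearest neighbor pairs overlap. Thus
\[
\sum_{i,j}c_ic_jA_{ij}=A(\eta,0)\Big[64-224\big(1-1/\sqrt2\big)\Big]<0 .
\]

For general $d$, suppose that $A_{ij}$ is positive semidefinite for every
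family. Take $\eta_i=1+\epsilon t_i$ and $x_i=\epsilon\xi_i$, and write
$v_i=(t_i,\xi_i)$. Equation (\ref{unequal}) of the Appendix gives
\[
\frac{A_{ii}+A_{jj}-2A_{ij}}{4L}=\epsilon\,\|v_i-v_j\|+O(\epsilon^2),
\]
where the norm is
\begin{equation}
\|(t,\xi)\|=(d-1)\max(|t|,|\xi|)+(d-3)|\xi| . \label{norm}
\end{equation}
It follows that $\sum c_ic_j\|v_i-v_j\|\leq0$ whenever $\sum c_i=0$. By a
classical theorem \cite{negtype}, a norm on $\mathbb R^d$ with this property
has the form
\[
\|v\|=\int|v\cdot w|\,d\mu(w)
\]
for a finite positive measure $\mu$ on the unit sphere.

For each $w$, the unit vectors $e\in S^{d-2}$ with $w\cdot(1,e)=0$ form a set
of measure zero. By Fubini's theorem there is an $e$ for which
$\mu\{w:w\cdot(1,e)=0\}=0$. Dominated convergence then shows that
$t\mapsto\|(t,e)\|$ is differentiable at $t=1$. But (\ref{norm}) has a kink
there, a contradiction.
\end{proof}

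\section{Discussion}

We have found that the equal time overlap areas of the $p=\rho$ universe can
be obtained by counting common pixels for $d\geq4$, and cannot for $d=3$. When
they can, every single-observer theory extends to a system of observers who
agree exactly on what they share.

The common set of pixels does not carry a global state when the observers'
states are pure. If $\psi(x)$ and $\psi(y)$ were marginals of one state,
purity of $\psi(x)$ would make the overlap uncorrelated with the rest of
$\mathcal H_N(y)$. Purity of $\psi(y)$ would then make the overlap pure,
contradicting (\ref{entropy}) for $0<k<M$. The model is thus a bundle of
Hilbert spaces in the sense of \cite{bundles}, and the permutations in
Theorem \ref{rigid} are its holonomy.

These results have limits. The geometry is an input, through the choice of $W$
and $h$. Since the same Hamiltonians are compatible with several equations of
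state, conditions (I)--(IV) do not by themselves imply the Friedmann equation.
The models of Section 4.1 have the overlap areas of radiation and matter
dominated universes, but we have not exhibited particles in them. We have also
not solved the Quantum Principle of Relativity for arbitrary pairs of
diamonds. Theorem \ref{nogo} shows that such a solution must either change the
rule that assigns an area to an overlap, or use identifications that do not
come from a common set of pixels. The composite pixel operators contemplated
by BFM are one possibility that our argument leaves open.

\appendix
\section{Appendix}

\subsection{Intersection of causal diamonds}

The equal time overlap was computed in \cite{bfm} by taking the maximal
diamond to be the symmetric one. We justify this choice with a bound that also
covers boosted diamonds and unequal ages.

\begin{lemma}\label{diamond}
Let $a\propto\eta^q$ with $q>0$. A diamond whose tips lie at conformal times
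$0\leq g<f$ has area at most
\begin{equation}
\bar A(g,f)=\Omega_m\max_{0\leq\lambda\leq(f-g)/2}\big[\lambda\,a(f-\lambda)\big]^m,
\label{bound}
\end{equation}
with equality if the tips have the same spatial position.
\end{lemma}

\begin{proof}
The two light cones meet on a sphere, the edge of the diamond. The area
element increases along each generator from the past tip to the edge, so we
need only consider sections of the cone of the future tip. Suppose that its
generator in direction $e$ meets the edge at time $f-\lambda(e)$. In the flat
metric the edge has radius $\tau/2$, where $\tau\leq f-g$ is the flat proper
time between the tips. Hence the average of $\lambda(e)^m$ over $S^m$ is
$(\tau/2)^m$.

Up to a constant, the physical area element is $\lambda^m(f-\lambda)^{qm}$.
Its derivative with respect to $\lambda^m$ is
\[
(f-\lambda)^{qm}\left(1-\frac{q\lambda}{f-\lambda}\right).
\]
This is positive and decreasing for $\lambda<f/(1+q)$, and negative
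afterwards. The largest area element on a generator is therefore a concave
nondecreasing function of $\lambda(e)^m$. Jensen's inequality gives
(\ref{bound}), with equality when $\lambda(e)=(f-g)/2$ for all $e$.
\end{proof}

The bound is nondecreasing in $f$ and nonincreasing in $g$. Consider two
comoving diamonds of ages $\eta_1,\eta_2$ at distance $r$. By the triangle
inequality, any diamond inside both has
\begin{equation}
g\geq g_*=\frac r2,\qquad
f\leq f_*=\frac{\eta_1+\eta_2-\max(|\eta_1-\eta_2|,r)}2 .
\end{equation}
For $\eta_1=\eta_2=\eta>r$, both values are attained by the diamond on the
midpoint worldline. Thus $A(\eta,r)=\bar A(r/2,\eta-r/2)$. If $q\leq1$, the
maximum in (\ref{bound}) is at $\lambda=(f-g)/2$, and
\[
A(\eta,r)=\Omega_m\,a(\eta/2)^m\left(\frac{\eta-r}2\right)^m .
\]
This is (\ref{area}).

If $d=4$ and $q>1$, put $s=r/\eta$ and $s_*=1-1/q$. The maximum is interior
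for $s<s_*$. The normalized area $\varphi(s)$ is continuous, proportional to
$(1-s/2)^{2q+2}$ on $[0,s_*]$, and proportional to $(1-s)^2$ on $[s_*,1]$. At
$s_*$ both pieces have $\varphi'/\varphi=-2q$, while $\varphi''/\varphi$ drops
from $2q^2(2q+1)/(q+1)$ to $2q^2$. The second derivative decreases on the
first piece and is constant on the second. These are the properties used in
Section 4.1.

Finally take $p=\rho$, so that $\bar A(g,f)/4L=(f+g)(f-g)^m$. Let
$\eta_i=1+O(\epsilon)$ and $r=O(\epsilon)$. The times $g_*$ and $f_*$ are
attained at spatial points on the segment joining the observers. The diamond
with these tips has $\tau=f_*-g_*+O(\epsilon^2)$. Since $a^m$ is linear in
$\eta$, its average over the edge is its value at the center, and the edge has
area $4L(f_*+g_*)\tau^m$. Together with Lemma \ref{diamond} this gives
\begin{equation}
\frac{A_{12}}{4L}=1+(m+1)(f_*-1)-(m-1)g_*+O(\epsilon^2). \label{unequal}
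\end{equation}

\subsection{The overlap integral}

We prove Lemma \ref{integral}. Since $W$ is nonincreasing in $D$, the measure
of the intersection is
\[
I(r)=\int dz\ W\big(\eta,2\max(|z-x|,|z-y|)\big).
\]
The two sides of the bisecting hyperplane contribute equally. On the side
farther from $x$, write $z-x=(s/2,\zeta)$, with $s>r$ and
$\zeta\in\mathbb R^m$. Changing from $|\zeta|$ to $D=\sqrt{s^2+4|\zeta|^2}$
gives
\begin{equation}
I(r)=\frac{\Omega_{m-1}}{2^m}\int_r^\infty ds\int_s^\infty dD\
D\,(D^2-s^2)^\alpha\,W(\eta,D). \label{radial}
\end{equation}
For the weight (\ref{W}) and $0<s<\eta$, the inner integral is
\[
c\int_s^\eta\left[\frac{(D^2-s^2)(\eta^2-D^2)}{D^2}\right]^\alpha dD .
\]
Make the Cauchy--Schl\"omilch substitution $w=D-\eta s/D$, which runs from
$-(\eta-s)$ to $\eta-s$. The bracket becomes $(\eta-s)^2-w^2$, and
\[
dD=\frac12\left(1+\frac w{\sqrt{w^2+4\eta s}}\right)dw .
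\]
The odd term integrates to zero, leaving
\[
\frac c2(\eta-s)^{m-1}\int_{-1}^1(1-w^2)^\alpha dw
=\frac{c\,\Omega_m}{2\,\Omega_{m-1}}(\eta-s)^{m-1}.
\]
With our value of $c$ we obtain $I(r)=\int_r^\eta m(\eta-s)^{m-1}ds=(\eta-r)^m$
for $r<\eta$, and $I(r)=0$ otherwise. \qed

\subsection{Chains of observers}

Fix $M$ and distinct rational points $x,y$ at distance $r$. We show that
almost surely they are joined by a finite chain of rational points along which
$B_M$ changes by at most one replacement at a time.

By Lemma \ref{integral}, there is almost surely an integer $\eta>r$ such that
at least $M$ cells reach both $x$ and $y$ before $\eta$. Balls are convex, so
these cells reach the whole segment $[x,y]$. Only cells that reach some point
of the segment before $\eta$ can then belong to $B_M$ there. For $K+1$ equally
spaced points of the segment, the union of the regions
$\mathcal C(\eta,\cdot)$ has measure at most
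\[
\eta^m+K\big[\eta^m-(\eta-r/K)^m\big]\leq\eta^m+mr\eta^{m-1}.
\]
Let $K\to\infty$ through powers of two. Since the balls are open, the same
bound holds for the whole segment. Almost surely, only finitely many cells
are relevant.

Almost surely no $z$ lies on the line through $x$ and $y$. The functions
(\ref{arrival}), or $D$ when $d=4$, are then real analytic along the line, and
almost surely no two are identical. The order of arrival can therefore change
only at finitely many points of the segment. At each of them, two finite
arrival times coincide, or, for $d=4$, one arrival time jumps to or from
infinity.

Two such events involving different sets of cells almost surely occur at
different points. Indeed, one of them involves a cell that the other does not.
With the remaining cells fixed, a coincidence confines that cell to a set of
measure zero, so the expected number of coincidences vanishes. Likewise, no
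event occurs at $x$ or $y$. Across an event, the ordered list changes at most
by exchanging two adjacent entries, or by inserting or deleting one. This
replaces at most one of its first $M$ entries. Choosing a rational point
between each pair of consecutive events gives the chain. There are only
countably many triples $(M,x,y)$, so almost surely the conclusion holds for
all of them. \qed

\begin{thebibliography}{99}

\bibitem{bfm} T.~Banks, W.~Fischler and L.~Mannelli, \textit{Microscopic
quantum mechanics of the $p=\rho$ universe}, hep-th/0408076.

\bibitem{holo} T.~Banks and W.~Fischler, \textit{An holographic cosmology},
hep-th/0111142.

\bibitem{fsb} W.~Fischler and L.~Susskind, \textit{Holography and cosmology},
hep-th/9806039; R.~Bousso, \textit{A covariant entropy conjecture},
hep-th/9905177.

\bibitem{takeaway} T.~Banks, \textit{Holographic space-time: the takeaway},
arXiv:1109.2435.

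\bibitem{bundles} T.~Banks, \textit{Hilbert bundles and holographic
space-time: the hydrodynamic approach to gravity}, arXiv:2502.04924; see also
\textit{Hilbert bundles and holographic space-time models}, arXiv:2306.07038.

\bibitem{abf1} S.~A, T.~Banks and W.~Fischler, \textit{Can primordial black
holes be seeds for early galaxies in models satisfying the covariant entropy
bound?}, arXiv:2607.01292.

\bibitem{abf2} S.~A, T.~Banks and W.~Fischler, \textit{Matrix multiverses meet
multiple mythologies}, arXiv:2608.08972.

\bibitem{askey} R.~Askey, \textit{Radial characteristic functions}, Technical
Report 1262, Mathematics Research Center, University of Wisconsin (1973).

\bibitem{gneiting} T.~Gneiting, \textit{Radial positive definite functions
generated by Euclid's hat}, J. Multivariate Anal. \textbf{69}, 88 (1999).

\bibitem{blms} L.~Bombelli, J.~Lee, D.~Meyer and R.~D.~Sorkin,
\textit{Space-time as a causal set}, Phys. Rev. Lett. \textbf{59}, 521 (1987).

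\bibitem{sh} M.~I.~Shamos and D.~Hoey, \textit{Closest-point problems}, Proc.
16th IEEE Symposium on Foundations of Computer Science, 151 (1975).

\bibitem{nrep} Y.-K.~Liu, M.~Christandl and F.~Verstraete, Phys. Rev. Lett.
\textbf{98}, 110503 (2007); T.-C.~Wei, M.~Mosca and A.~Nayak, Phys. Rev. Lett.
\textbf{104}, 040501 (2010).

\bibitem{hjw} L.~P.~Hughston, R.~Jozsa and W.~K.~Wootters, Phys. Lett. A
\textbf{183}, 14 (1993).

\bibitem{cd} J.-P.~Chil\`es and P.~Delfiner, \textit{Geostatistics: Modeling
Spatial Uncertainty}, Wiley (1999).

\bibitem{negtype} J.~Bretagnolle, D.~Dacunha-Castelle and J.-L.~Krivine,
\textit{Lois stables et espaces $L^p$}, Ann. Inst. H. Poincar\'e B \textbf{2},
231 (1966); E.~D.~Bolker, \textit{A class of convex bodies}, Trans. Amer.
Math. Soc. \textbf{145}, 323 (1969).

\end{thebibliography}
\end{document}
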